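# Speed Limit for Dynamic Stark Phase Imprinting in Strongly Coupled Microcavity Exciton-Polaritons

Claude

*Autonomous unpublished manuscript*

We determine theoretically how fast the dynamic Stark effect can write an arbitrary phase profile onto lower polaritons without exciting the upper branch. A train of rectangular pulses separated by half Rabi periods keeps the leaked amplitude below $\varepsilon$ at every local pump intensity, in a time that grows only as $\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. We prove that at nonzero cavity-exciton detuning no pulse shape improves on this scaling. Among pulses that tolerate a small uncertainty in the form of the Stark coupling, the train is also optimal in the leading constant. For the splitting and shift already measured in GaAs, the ideal model gives a phase range of $\pi$ in 4.5 ps with a leakage probability below $4\times10^{-8}$.

Quantum well excitons strongly coupled to a microcavity form a lower polariton (LP) and an upper polariton (UP) branch [1], and the LP can undergo Bose-Einstein condensation [2]. In atomic condensates, a short off-resonant pulse sent through an intensity mask imprints a chosen phase profile, for example to launch solitons [3]. Hayat et al. [4] observed the corresponding non-resonant Stark shift of polaritons. Their shift of 0.5 meV lasted 250 fs, corresponding to 0.2 rad, and they estimated that several picoseconds would give $\pi$. Stark switches were then proposed [5], shifts exceeding the Rabi energy were observed [6], and the effect was made valley selective [7].

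A large shift does not by itself give a clean phase profile. The pump acts on the exciton component, so it also transfers LPs to the UP branch. This leakage can be tuned away at one intensity, but a mask contains a continuum of intensities that all share one temporal envelope. Smooth envelopes reduce nonadiabatic transitions [8,9]; for the solvable sech pulse [8], the worst-case leakage falls exponentially with the width. Much stronger suppression is known from super-Zeno and Uhrig sequences [10-13], but these use ideal $\pi$ pulses, which a position-dependent Stark field cannot supply. To our knowledge, the shortest duration of a clean Stark imprint has not been determined.

Here we obtain this duration and a pulse train that attains it. The train uses the fact that half a Rabi period *without* the pump is an exact $\pi$ pulse at every point of the mask, so that Uhrig's timings can be assigned to the pump pulses themselves. The converse covers all envelopes and all orders in the pump intensity. It rests on a sum rule in the complex intensity plane.

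We use the exciton-shift description of Refs. [4,5], with $\hbar=1$ and a shift proportional to the intensity. At each position,

$$H(t)=\Omega\,|UP\rangle\langle UP|+\lambda f(t)\,|X\rangle\langle X|,\qquad |X\rangle=x|LP\rangle+c|UP\rangle. \tag{1}$$

Here $\Omega$ is the LP-UP splitting and $x,c>0$ are the Hopfield coefficients. The envelope $0\le f\le1$ is supported in $[0,T]$ and has area $A=\int f\,dt$. The mask sets the local exciton shift $\lambda\in[0,S]$. We write

$$\kappa=c^2-x^2=(E_X-E_C)/\Omega,\qquad s=2xc=\sqrt{1-\kappa^2}.$$

In-plane motion and interactions during the imprint are neglected, and a common decay rate factors out.

The pulse takes $|LP\rangle$ to $a(\lambda)|LP\rangle+b(\lambda)|UP\rangle$. The imprinted phase is $\varphi=-\arg a$, continued from $\varphi(0)=0$. For $\Phi\ge1$ and $0<\varepsilon\le1/2$ we require

$$|b(\lambda)|\le\varepsilon\ \text{ for all }\lambda\in[0,S],\qquad \varphi(S)\ge\Phi. \tag{2}$$

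By continuity, any profile with values in $[0,\Phi]$ can then be written with a single mask.

Let $T_{\min}$ be the infimum of $T$ over all envelopes satisfying Eq. (2), and put $L=\ln(1/\varepsilon)$. Our first result is that *for every $\kappa\neq0$*,

$$\Omega T_{\min}\asymp\Phi+\frac{L}{\ln(e+L/\Phi)}. \tag{3}$$

The ratio of the two sides lies between positive constants that depend only on $\kappa$ and $S/\Omega$.

A real pump also weakens the exciton-photon coupling and shifts the cavity mode. Up to a scale factor and a common energy shift, this changes $\kappa$ in Eq. (1) without changing $\Omega$. We call an envelope tolerant if it satisfies Eq. (2) for all $\kappa$ in a given closed interval inside $(-1,1)$. The interval may have any positive length and may contain zero. Our second result is that *for tolerant envelopes, at fixed $\Phi$ and $S$ and as $\varepsilon\to0$*,

$$T_{\min}=\big(1+o(1)\big)\,\frac{\pi}{\Omega}\,\frac{L}{\ln L}. \tag{4}$$

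Both upper bounds are attained by $N$ rectangular pulses with $f=1$, total on-time $\tau$, and durations

$$\tau_j=\tau\sin\frac{\pi}{2N}\,\sin\frac{(2j-1)\pi}{2N},\qquad j=1,\dots,N. \tag{5}$$

These are Uhrig's intervals [11]. We separate them by dark gaps of length $\pi/\Omega$, so that $T=\tau+(N-1)\pi/\Omega$. Each gap acts as $Z=|LP\rangle\langle LP|-|UP\rangle\langle UP|$, whatever the value of $\lambda$. During a pulse the splitting is

$$W=\sqrt{\Omega^2+2\kappa\Omega\lambda+\lambda^2}\le\Omega+S.$$

On the Bloch sphere, with $\sigma_z=+1$ for the UP, the pulse rotates the state about $\mathbf n=(\sin\beta,0,\cos\beta)$, where $W\sin\beta=s\lambda$ and $W\cos\beta=\Omega+\kappa\lambda$.

The leakage vanishes to order $N$ in $\tau$. This is the universality theorem of Yang and Liu [12], whose argument we recall. Split the pulse Hamiltonian into a diagonal part $D$ and an off-diagonal part $Y$. Commuting the gaps to the end reverses the sign of $Y$ in every second pulse. Writing the elapsed on-time as $\tau\sin^2(\theta/2)$ gives

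$$i\,\frac{d\psi}{d\theta}=\frac{\tau}{2}\sin\theta\,\big[D+\operatorname{sgn}(\sin N\theta)\,Y\big]\psi,\qquad \psi(0)=|LP\rangle,$$

and the train ends at $\theta=\pi$. Extend this equation to all real $\theta$, and let $a_k(\theta)$ and $b_k(\theta)$ be the LP and UP coefficients of $\tau^k$.

For $k<N$, both are $2\pi$-periodic. The function $a_k$ is even, with harmonics within $k$ of even multiples of $N$, and $b_k$ is odd, with harmonics within $k$ of odd multiples of $N$. This is clear for $k=0$. The square wave is odd and contains only odd multiples of $N$, while $\sin\theta$ is odd and moves each harmonic by one. By induction, $a_k'$ is odd and $b_k'$ is even, with harmonics in the stated sets. For $k<N$ the second set excludes zero, so both derivatives have zero mean, and integration completes the step. In particular, $b_k(\pi)=0$.

With the trace of the pulse Hamiltonian removed, the $N$th derivative of the propagator with respect to $\tau$ has norm at most $(W/2)^N$. Taylor's theorem therefore gives

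$$|b|\le\frac{(W\tau/2)^N}{N!}\le\left(\frac{eW\tau}{2N}\right)^N. \tag{6}$$

We next show that the phase survives this cancellation. Assume $N\ge2W\tau$, and put $\eta=s\lambda\tau/N\le1/2$ and $\alpha_j=W\tau_j/2$. Since $\tau_j\le\pi\tau/2N$, we have $\alpha_j\le\pi/8$. Pulse $j$ followed by a gap is a rotation about the axis $(0,\sin\alpha_j\sin\beta,\cos\alpha_j)$. Its tilt $\chi_j$ from the polar axis satisfies

$$\tan\chi_j=\sin\beta\tan\alpha_j\le(2/\pi)s\lambda\tau_j\le\eta.$$

The tilts first rise and then fall with $j$. The angle between the state and the current axis starts at $\chi_1$, is preserved by each rotation, and changes by at most $|\chi_{j+1}-\chi_j|$ when the axis is updated. It is thus at most $2\max_i\chi_i-\chi_j$.

At both ends of every pulse the state is therefore within $2\eta$ of the LP pole. During a pulse its polar angle changes at a rate of at most $s\lambda$, so it stays below $(2+\pi/4)\eta<3\eta$. Hence $|\psi_{UP}/\psi_{LP}|\le\tan(3\eta/2)\le2\eta$ at all times. Equation (1) gives $\dot\varphi=\lambda f\,[x^2+xc\,\mathrm{Re}(\psi_{UP}/\psi_{LP})]$, so

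$$|\varphi-x^2\lambda\tau|\le\frac{(s\lambda\tau)^2}{N}. \tag{7}$$

Now choose

$$\tau=\frac{2\Phi}{x^2S},\qquad \Gamma=\frac e2(\Omega+S)\tau,\qquad N=\left\lceil e^2\Gamma+\frac{2L}{\ln(e+L/\Gamma)}\right\rceil.$$

Then $N\ge8(\Omega+S)\tau$, and Eq. (7) gives $\varphi(S)\ge x^2S\tau/2=\Phi$. Using $\ln v\le\sqrt v$, we also have $N/\Gamma\ge\sqrt{e+L/\Gamma}$. Thus $N\ln(N/\Gamma)\ge L$, and Eq. (6) gives $|b|\le\varepsilon$. Since $\Gamma\asymp\Phi$, this proves the upper bound in Eq. (3).

At fixed $\Phi$, Eq. (6) is already below $\varepsilon$ for some $N=(1+o(1))L/\ln L$. The gaps do not depend on $\kappa$, so choosing $\tau$ for the smallest $x$ in the tolerance interval proves the upper bound in Eq. (4).

We turn to the converse, for an arbitrary envelope and $\kappa\ne0$. Killip and Sims [14] showed, for a Schrödinger equation, that the reflection from an integrable, compactly supported potential cannot vanish for all coupling constants. Like them, we continue the coupling to complex values, but we need a quantitative estimate.

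Let $a_*(\lambda)$ be the survival amplitude of the more exciton-like branch, whose photon fraction is $p=(1-|\kappa|)/2$. Define the entire function

$$F(\lambda)=e^{i\lambda A}a_*(\lambda)/a_*(0).$$

For $\mathrm{Im}\,\lambda\ge0$ the norm of a state grows by at most $e^{A\,\mathrm{Im}\lambda}$, so $|F|\le1$ there. First-order perturbation theory gives $F=1+ipA\lambda+O(\lambda^2)$. Unitarity on the real axis continues to

$$F(\lambda)\overline{F(\bar\lambda)}+b(\lambda)\overline{b(\bar\lambda)}=1. \tag{8}$$

The first step is a bound on the imaginary axis $\lambda=iy$, $y>0$, where the pump amplifies the exciton. Use exciton and photon amplitudes $(X,C)$. With a suitable sign of $C$, the unpumped Hamiltonian in this basis is a constant plus $\pm\frac\Omega2(|\kappa|\sigma_z+s\sigma_x)$, and the exciton-like state is $(\sqrt{1-p},\sqrt p)$. Starting from this state, consider

$$Q=s\,\mathrm{Re}(X\bar C)-|\kappa||C|^2.$$

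This is a linear combination of the unpumped energy and the squared norm, so only the pump changes it:

$$\dot Q=yf\,s\,\mathrm{Re}(X\bar C)\ge yfQ,\qquad Q(0)=p.$$

Hence $Q>0$ at all times. It follows that $X\ne0$ and that $C/X$ lies in the disk with diameter $[0,s/|\kappa|]$. In particular, $|\mathrm{Im}(C/X)|\le s/2|\kappa|$. Since $s^2\le4p$,

$$\frac{d}{dt}\ln|X|=yf\pm\frac{\Omega s}{2}\,\mathrm{Im}\frac CX\ge yf-\frac{p\,\Omega}{|\kappa|}.$$

Because $\mathrm{Re}(C/X)>0$, we have $|a_*|\ge\sqrt{1-p}\,|X(T)|$. Integrating, and using $-\ln(1-p)\le2p$, we obtain

$$-\ln|F(iy)|\le p(\rho-1),\qquad \rho\equiv3+\Omega T/|\kappa|, \tag{9}$$

for every $y>0$.

The second step is a sum rule of the kind familiar from inverse scattering [15]. An entire function bounded by one in the upper half-plane factorizes there into a Blaschke product, an outer function, and $e^{i\nu\lambda}$ with $\nu\ge0$ [16]. Let $\lambda_k$ be the zeros of $F$ in that half-plane, and put $m=-\frac12\ln(1-|b|^2)\ge0$ on the real axis. Then

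$$-\ln|F(iy)|=\nu y+\sum_k\operatorname{artanh}\frac{2y\,\mathrm{Im}\lambda_k}{y^2+|\lambda_k|^2}+\frac y\pi\int_{-\infty}^{\infty}\frac{m(\lambda)\,d\lambda}{y^2+\lambda^2}. \tag{10}$$

Dividing by $y$ and letting $y\to0$ gives

$$pA=\nu+\sum_k\frac{2\,\mathrm{Im}\lambda_k}{|\lambda_k|^2}+\frac1\pi\int_{-\infty}^{\infty}\frac{m(\lambda)}{\lambda^2}\,d\lambda. \tag{11}$$

These relations prevent the leakage from being small on a large disk. Put $B(z)=e^{iz}b(2z/A)$ and $R=2\rho/A$, and suppose that $|B|\le\sqrt p$ for $|z|\le\rho$. Since $B(0)=0$, the Schwarz lemma gives

$$|b(\lambda)\,b(\bar\lambda)|\le p|\lambda|^2/R^2\le1/2\qquad\text{for }|\lambda|\le R.$$

By Eq. (8), all zeros then satisfy $|\lambda_k|>R$, and $m(\lambda)\le p\lambda^2/R^2$ on $[-R,R]$. This interval contributes at most $2p/\pi R$ to Eq. (11). At $y=R$, every other contribution to Eq. (10) is at least $R/2$ times its counterpart in Eq. (11). Therefore

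$$-\ln|F(iR)|\ge\frac R2\left(pA-\frac{2p}{\pi R}\right)=p\left(\rho-\frac1\pi\right),$$

which contradicts Eq. (9). We conclude that $|B|>\sqrt p$ somewhere in $|z|\le\rho$.

The last step carries this back to physical intensities. For real $\lambda$ we have $|da/d\lambda|\le A$, and Eq. (2) gives $|a|\ge\sqrt3/2$ on $[0,S]$. Hence

$$SA\ge\tfrac{\sqrt3}{2}\,\Phi. \tag{12}$$

Thus $|B|\le\varepsilon$ on $[0,\ell]$, where $\ell=\Phi/3$. Also $|B(z)|\le e^{|\mathrm{Im}z|}$ everywhere, because $|X\rangle\langle X|-\frac12$ has norm $\frac12$.

The map $z=\frac\ell4(2+w+1/w)$ takes the unit circle to $[0,\ell]$. Every point with $|z|\le\rho$ has a preimage with $1\le|w|\le q\equiv2+4\rho/\ell$. On the circle $|w|=eq$ we have $|\mathrm{Im}\,z|\le e(\rho+\ell/2)$. Hadamard's three-circle theorem gives

$$\ln|B(z)|\le-\frac{L}{\ln(eq)}+e\left(\rho+\frac\ell2\right)\qquad\text{for }|z|\le\rho.$$

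The left side exceeds $\frac12\ln p$ somewhere, so *every envelope satisfying Eq. (2) obeys*

$$L<\left(e\rho+\frac{e\Phi}{6}+\frac12\ln\frac1p\right)\ln\left(2e+\frac{12e\rho}{\Phi}\right). \tag{13}$$

Since $T\ge A$, Eq. (12) bounds $\Omega T$ below by a constant times $\Phi\ge1$. Equation (13) then gives $L\le K\,\Omega T\ln(e+\Omega T/\Phi)$, where $K$ depends only on $\kappa$ and $S/\Omega$. Either $\Omega T\ge L$, or we may replace $\Omega T$ by $L$ inside the logarithm. In both cases the lower bound in Eq. (3) follows.

Equation (13) does not contain $S$, and its proof applies equally to instantaneous kicks. However strong the pump, an exact imprint is therefore impossible at nonzero detuning, and at fixed $\Phi$

$$\Omega T\ge\left(\frac{|\kappa|}{e}-o(1)\right)\frac{L}{\ln L}.$$

Zero detuning is a true exception. It is the case in which the pump leaves the Rabi splitting unchanged to first order, as observed in Ref. [4]. A gap then exchanges exciton and photon. Two equal kicks $V=\exp(-i\varphi|X\rangle\langle X|)$ on either side of it give

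$$VZV=e^{-i\varphi}Z,$$

which is an exact imprint of every phase in the time $\pi/\Omega$. No exact imprint is faster, because $b'(0)=0$ requires $\int fe^{i\Omega t}dt=0$, and for $f\ge0$ this needs $\Omega T\ge\pi$.

It remains to prove the lower bound in Eq. (4). Let $\mathcal B(\xi,\zeta)$ be the leakage amplitude for the Hamiltonian

$$\Omega|UP\rangle\langle UP|+(f/A)(\xi\sigma_z+\zeta\sigma_x).$$

It is entire and satisfies $|\mathcal B|\le e^{|\mathrm{Im}\xi|+|\mathrm{Im}\zeta|}$. Up to a phase, Eq. (1) corresponds to $(\xi,\zeta)=\frac12\lambda A(\kappa,s)$. By Eq. (12), a tolerant envelope has $|\mathcal B|\le\varepsilon$ on a sector of radius $\Phi/3$. This sector contains a real square that is independent of $f$ and $\varepsilon$.

Apply the three-circle argument to each variable in turn, now with outer radius $|w|=\sqrt L$. On the outer circle $\ln|\mathcal B|\le O(\sqrt L)$, and this bound enters with weight $O(1/\ln L)$. Hence $|\mathcal B|\le e^{-(1-o(1))L}$ for all complex $|\xi|,|\zeta|\le1$.

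Introduce the probability measure $d\mu=f\,dt/A$ and the nondecreasing function $u(t)=2\mu([0,t])-1$, which is uniformly distributed on $[-1,1]$ under $\mu$. First-order perturbation theory in $\zeta$ gives

$$\partial_\zeta\mathcal B(\xi,0)=-ie^{-i\Omega T}\int e^{i\Omega t+i\xi u}\,d\mu.$$

Cauchy's estimates then yield, uniformly in $k\ge0$,

$$\left|\int u^ke^{i\Omega t}\,d\mu\right|\le k!\,e^{-(1-o(1))L}. \tag{14}$$

The average of $\ln|\cos|$ over a period is $-\ln2$, so we can choose $\delta$ with $\int\ln|\cos(\Omega t-\delta)|\,d\mu\ge-\ln2$. Let $t_1,\dots,t_n$ be the zeros of this cosine in $(0,T)$, so that $n\le\Omega T/\pi+1$. Put $P(u)=\prod_j[u-u(t_j)]$. The product $P(u(t))\cos(\Omega t-\delta)$ does not change sign. Moreover, $\int\ln|u-u(t_j)|\,d\mu\ge-1$ for each $j$. Jensen's inequality gives

$$\left|\int P(u)\cos(\Omega t-\delta)\,d\mu\right|\ge\tfrac12e^{-n}.$$

The absolute values of the coefficients of $P$ sum to at most $2^n$. Comparison with Eq. (14) shows that

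$$2(2e)^n\,n!\ge e^{(1-o(1))L}.$$

Thus $n\ge(1-o(1))L/\ln L$, which completes the proof of Eq. (4).

The construction is already useful with three pulses, whose durations are in the ratio 1:2:1. (Half-period delays and these weights are also familiar from input shaping of linear oscillators [17].) Put $\alpha=W\tau/8$ and $\mathbf n'=(-\sin\beta,0,\cos\beta)$. Multiplying out $e^{-i\alpha\mathbf n\cdot\boldsymbol\sigma}e^{-2i\alpha\mathbf n'\cdot\boldsymbol\sigma}e^{-i\alpha\mathbf n\cdot\boldsymbol\sigma}$ and restoring the trace gives

$$\begin{aligned}|b|&=8\sin\beta\cos^2\!\beta\;|\sin^3\!\alpha\cos\alpha|,\\ a&=e^{-i(\Omega+\lambda)\tau/2}\left[1-2\cos^2\!\beta\sin^2 2\alpha+2i\cos\beta\sin2\alpha\,(\sin^2\!\beta+\cos^2\!\beta\cos2\alpha)\right].\end{aligned} \tag{15}$$

The resonances at 771 and 775 nm in Ref. [4] correspond to $\Omega=8.3$ meV and a Rabi period of 0.50 ps. Take $\kappa=0$ and $S=0.135\,\Omega$, which shifts the LP by 0.52 meV, close to the measured value. For pulses lasting 2, 4 and 2 Rabi periods, $T=4.5$ ps and $\varphi(S)=3.17$. The leakage increases with $\lambda$ over this range, and its maximum is $|b|^2=3.8\times10^{-8}$.

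A single rectangular pulse with the same height and on-time gives $|b|^2=\sin^2\!\beta\,\sin^2(W\tau/2)=9\times10^{-4}$ at $\lambda=S$. The two gaps thus remove more than four orders of magnitude of leakage for one eighth more time. Doubling the pulse lengths covers the full range of $2\pi$ in 8.5 ps, with $|b|^2\le2.4\times10^{-6}$.

These numbers are evaluations of Eq. (15), not measurements. Finite pulse edges, inhomogeneous splitting, unequal decay rates, interactions and two-photon absorption will set the floor in a real sample. An additional term $\delta H$ changes the amplitudes by at most $\int\|\delta H\|dt$, which is a further reason to keep the imprint short. Within the model, two questions remain open for envelopes designed for one exactly known $\kappa$: the leading constant at $\kappa\neq0$, and the optimal scaling at $\kappa=0$ with finite $S$.

In conclusion, we have established a speed limit for single-mask Stark phase imprinting on exciton-polaritons, together with an explicit pulse train that attains it. The train needs only a blue shift of bounded height, and its leakage falls faster than exponentially with its duration at every intensity in the mask. It is optimal up to a constant factor at each nonzero detuning, and asymptotically optimal among tolerant envelopes. Exact imprinting is possible only at zero detuning, where two kicks half a Rabi period apart achieve it.

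[1] C. Weisbuch, M. Nishioka, A. Ishikawa, and Y. Arakawa, Phys. Rev. Lett. **69**, 3314 (1992).

[2] J. Kasprzak et al., Nature **443**, 409 (2006).

[3] J. Denschlag et al., Science **287**, 97 (2000).

[4] A. Hayat et al., Phys. Rev. Lett. **109**, 033605 (2012); arXiv:1205.6879.

[5] E. Cancellieri, A. Hayat, A. M. Steinberg, E. Giacobino, and A. Bramati, Phys. Rev. Lett. **112**, 053601 (2014); arXiv:1402.0236.

[6] D. Panna et al., ACS Photonics **6**, 3076 (2019).

[7] T. LaMountain et al., Nat. Commun. **12**, 4530 (2021).

[8] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).

[9] J. M. Martinis and M. R. Geller, Phys. Rev. A **90**, 022307 (2014).

[10] D. Dhar, L. K. Grover, and S. M. Roy, Phys. Rev. Lett. **96**, 100405 (2006).

[11] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[12] W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008); arXiv:0807.4058.

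[13] G. S. Uhrig and D. A. Lidar, Phys. Rev. A **82**, 012301 (2010); arXiv:1002.1484.

[14] R. Killip and R. Sims, J. Math. Phys. **47**, 062102 (2006); arXiv:math-ph/0601033.

[15] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).

[16] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Chap. VI.

[17] N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control **112**, 76 (1990).
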